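# The ice cream formula by counting monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckley, Reid and Zhou write the Hilbert series of a projectively Gorenstein orbifold with isolated orbifold points as an initial part plus one "ice cream function" for each point. We prove their theorem without any Riemann–Roch or fixed point theorem, resolution of singularities, or Dedekind sums. We cut the orbifold down to a finite scheme that is a monomial complete intersection at each orbifold point. Counting its monomials gives the ice cream numerators.

## 1. Introduction

Let $X$ be a normal complex projective variety of dimension $n\ge2$, and let $D$ be an ample $\mathbb Q$-Cartier Weil divisor. Put
$$\mathcal O(m)=\mathcal O_X(mD),\qquad p_m=h^0(\mathcal O(m)),\qquad P(t)=\sum_{m\ge0}p_mt^m .$$
Write $F_a=(1-t^a)/(1-t)$. A rational function $G$ is *palindromic of degree $s$* if $t^sG(1/t)=G(t)$. The hypotheses of the following theorem are recalled in §2.

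**Theorem** (Buckley–Reid–Zhou [BRZ, Theorem 1.3]). *Suppose that $(X,D)$ is quasismooth and projectively Gorenstein of canonical weight $k$, and that its orbifold points are isolated. Let $\mathcal B$ be the set of these points. Put $c=k+n+1$ and $\gamma=\lfloor c/2\rfloor+1$.*

*For $Q\in\mathcal B$ of type $\frac1r(a_1,\dots,a_n)$, let $B_Q$ be the unique Laurent polynomial with exponents in $[\gamma,\gamma+r-2]$ that is inverse to $F_{a_1}\cdots F_{a_n}$ modulo $F_r$. Then*
$$P(t)=\frac{A(t)}{(1-t)^{n+1}}+\sum_{Q\in\mathcal B}\frac{B_Q(t)}{(1-t)^n(1-t^r)},\tag{1}$$
*where:*

*(i) If $c<0$, then $A=0$. If $c\ge0$, then $A$ is the unique integral palindromic polynomial of degree $c$ such that $A/(1-t)^{n+1}$ agrees with $P$ up to and including degree $\lfloor c/2\rfloor$.*

*(ii) Each $B_Q$ has integer coefficients, is palindromic of degree $k+n+r$, and has its exponents in $\bigl[\lceil\frac{c-1}2\rceil+1,\ \lfloor\frac{c-1}2\rfloor+r-1\bigr]$.*

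Here and below, $r$ and the $a_i$ depend on $Q$.

### Previous proofs

The proof in [BRZ] has four stages.

1. Resolution of singularities, the Leray spectral sequence and Hirzebruch–Riemann–Roch show that the corrections to Riemann–Roch are local.
2. Reid's formula [R, Theorem 8.5] evaluates the corrections as Dedekind sums. It rests on the Atiyah–Segal–Singer fixed point theorem, applied to an auxiliary global quotient.
3. Fourier inversion converts Dedekind sums into inverses modulo $F_r$.
4. A description of symmetric integer-valued polynomials gives the initial part.

Zhou [Z, §3] obtains the outcome of the first two stages from Toën's Riemann–Roch theorem for stacks [T], and extends the decomposition to orbifold curves. Kawasaki's theorem [Kaw] is the analytic counterpart of Toën's. For quotients of surfaces, Kafkas [Kaf] computes correction terms using resolutions, residues of logarithmic connections and Hirzebruch–Riemann–Roch. Every proof of the Theorem that I know of passes through an equivariant or orbifold Riemann–Roch theorem.

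### What is new

The contribution of this paper is a direct proof of the full Theorem. Choose positive integers $b_i$ with $a_ib_i\equiv1\pmod r$. We find $n$ sections, of one degree $d$ congruent to $1$ modulo every $r$, that have finitely many common zeros and generate the ideal $(z_1^{b_1},\dots,z_n^{b_n})$ in the orbifold chart at each $Q$. The monomials outside this ideal have generating function
$$\beta_Q(t)=\prod_{i=1}^n\bigl(1+t^{a_i}+\dots+t^{(b_i-1)a_i}\bigr),\tag{2}$$
which is an inverse of $\prod F_{a_i}$ modulo $F_r$. So the numerators come from a count, and are integral from the start. Beyond the hypotheses, the only global tools are Serre's theorems on ample sheaves, the existence of the Hilbert polynomial, and Serre duality.

Three ingredients have precedents. The fact that (2) is such an inverse is noted in [BRZ, §2], where it is used to prove integrality. Bruns and Ichim [BI] cut by elements of degree prime to the period to show that certain coefficients of a Hilbert quasipolynomial are constant. Here, prescribing the local equations of the cut determines the periodic part exactly. Finally, the functional equation in Step 4 is classical [S]. We prove everything that we need of these ingredients.

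## 2. The hypotheses and standard facts

**Orbifold charts.** Quasismooth means that the cone $\operatorname{Spec}\bigoplus_{m\ge0}H^0(\mathcal O(m))$ is smooth away from its vertex.

For a closed point $x\in X$, let $r\ge1$ be least such that $rD$ is Cartier at $x$, and let $y$ generate $\mathcal O(r)_x$. The chart at $x$ is the index one cover, whose local ring is the $\mathbb Z/r$-graded ring
$$\Bigl(\bigoplus_{m\in\mathbb Z}\mathcal O(m)_x\Bigr)\Big/(y-1).$$
This is the slice $y=1$ of the cone. It is smooth, because $y$ is a coordinate on the orbit over $x$. Choosing homogeneous local parameters and completing, we obtain
$$S=\mathbb C[[z_1,\dots,z_n]]=\bigoplus_{m\in\mathbb Z/r}S_m,\qquad \operatorname{wt}z_i=a_i,\qquad \widehat{\mathcal O(m)}_x=S_m\quad(m\in\mathbb Z).\tag{3}$$
These identifications respect multiplication. This is what it means for $x$ to have type $\frac1r(a_1,\dots,a_n)$. We take the $a_i$ positive.

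The orbifold points are those with $r>1$. They are isolated when the $a_i$ are all prime to $r$, and then $\mathcal B$ is finite. At such a point, the completed stalk of $\omega_X$ is the module of invariant $n$-forms:
$$\widehat\omega_{X,Q}=(S\,dz_1\wedge\dots\wedge dz_n)_0\cong S_{-(a_1+\dots+a_n)}.\tag{4}$$

**Ampleness.** Fix a positive common multiple $\ell$ of all the $r$ such that $L=\mathcal O(\ell)$ is very ample. We use two facts about a coherent sheaf $\mathcal F$ [H, II.5.17, III.5.2, Exercise III.5.2]:

- for $j\gg0$, the sheaf $\mathcal F\otimes L^j$ is globally generated and has no higher cohomology;
- $\chi(\mathcal F\otimes L^j)$ is a polynomial in $j\in\mathbb Z$ of degree at most $n$.

Write $\chi_m=\chi(\mathcal O(m))$, and apply these facts to $\mathcal O(0),\dots,\mathcal O(\ell-1)$. The $(n+1)$st difference of a polynomial of degree at most $n$ is zero, so
$$\chi_m=p_m\ \text{ for }m\gg0,\qquad (1-t^\ell)^{n+1}\sum_{m\in\mathbb Z}\chi_mt^m=0.\tag{5}$$
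In particular, $(1-t^\ell)^{n+1}P(t)$ is a polynomial.

**The Gorenstein condition.** We use this in its standard form [GW]: $\omega_X\cong\mathcal O(k)$, and $H^i(\mathcal O(m))=0$ for $0<i<n$ and all $m$. By Serre duality [H, III.7], $H^n(\mathcal O(m))$ is dual to $\operatorname{Hom}(\mathcal O(m),\omega_X)=H^0(\mathcal O(k-m))$. Hence
$$\chi_m=p_m+(-1)^np_{k-m}\qquad(m\in\mathbb Z),\tag{6}$$
where $p_m=0$ for $m<0$.

## 3. Proof of the Theorem

At each $Q\in\mathcal B$, choose positive integers $b_i$ with $a_ib_i\equiv1\pmod r$, and put
$$J_Q=(z_1^{b_1},\dots,z_n^{b_n})\subset S,\qquad \mathfrak m=(z_1,\dots,z_n).$$
Each generator of $J_Q$ has weight $1$.

### Step 1. Cut

*There are a positive integer $d\equiv1\pmod\ell$ and sections $f_1,\dots,f_n\in H^0(\mathcal O(d))$ that have finitely many common zeros on $U=X\setminus\mathcal B$ and generate $J_Q$ at every $Q\in\mathcal B$.*

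By (3), $\mathcal O(1)$ surjects onto the finite length sheaf $\bigoplus_Q(S/\mathfrak mJ_Q)_1$. Let $\mathcal K$ be the kernel. Choose $j>0$ such that $\mathcal K\otimes L^j$ is globally generated and has $H^1=0$, and put $d=1+j\ell$. By the vanishing of $H^1$, each set
$$V_i=\{f\in H^0(\mathcal O(d)) : f\equiv z_i^{b_i}\bmod \mathfrak mJ_Q\ \text{ for all }Q\in\mathcal B\}$$
is nonempty, and so is a translate of $H^0(\mathcal K\otimes L^j)$. By Nakayama's lemma, any sections $f_1\in V_1,\dots,f_n\in V_n$ generate $J_Q$ at every $Q$.

On $U$ we have $\mathcal K\otimes L^j=\mathcal O(d)$. By global generation, a general member of $V_i$ is therefore nonzero at any given finite set of points of $U$. Choose the $f_i\in V_i$ in turn, with $f_i$ nonzero at some point of each irreducible component of $\{f_1=\dots=f_{i-1}=0\}\cap U$. After $i$ choices, the common zero set in $U$ has dimension at most $n-i$. After $n$ choices it is finite.

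### Step 2. Count

*There are $G\in\mathbb Z[t]$ and $N\in\mathbb Z$ such that*
$$(1-t^d)^nP(t)=G(t)+\frac N{1-t}+\sum_{Q\in\mathcal B}\frac{\beta_Q(t)}{1-t^r}.\tag{7}$$

Consider the Koszul complex of $f_1,\dots,f_n$:
$$0\to\mathcal O(m-nd)\to\dots\to\mathcal O(m-2d)^{\oplus\binom n2}\to\mathcal O(m-d)^{\oplus n}\to\mathcal O(m).$$
By (3), its completion at a closed point is the weight $m$ part of the Koszul complex of $f_1,\dots,f_n$ over $S$.

By Step 1, either some $f_i$ is a unit in $S$, or the $f_i$ are a system of parameters of the regular local ring $S$ and hence a regular sequence. In both cases the Koszul complex resolves $S/(f_1,\dots,f_n)$ [BH, §§1.6, 2.1]. So the displayed complex resolves a sheaf of finite support with stalks $(S/(f_1,\dots,f_n))_m$.

At points of $U$ we have $r=1$, so these points contribute a total length $N$ that is independent of $m$. Taking Euler characteristics gives
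$$\sum_{i=0}^n(-1)^i\binom ni\chi_{m-id}=N+\sum_{Q\in\mathcal B}\dim(S/J_Q)_m .$$
For $m\gg0$, the left side is the coefficient of $t^m$ in $(1-t^d)^nP$, by (5).

The space $(S/J_Q)_m$ has as a basis the monomials $z_1^{e_1}\cdots z_n^{e_n}$ with $0\le e_i<b_i$ and $\sum a_ie_i\equiv m\pmod r$. For $m\gg0$, their number is the coefficient of $t^m$ in $\beta_Q/(1-t^r)$. This proves (7).

### Step 3. Divide

*Each $B_Q$, and the function $A$ defined by (1), lies in $\Lambda=\mathbb Z[t,t^{-1}]$.*

If $s\ge1$ and $s\equiv1\pmod r$, then $F_r$ divides $F_s-1=tF_{s-1}$. Hence
$$F_d\equiv1,\qquad \beta_Q\prod_iF_{a_i}=\prod_iF_{a_ib_i}\equiv1\pmod{F_r}.\tag{8}$$
The polynomial $F_r$ is monic of degree $r-1$ with constant term $1$. So $t^\gamma,\dots,t^{\gamma+r-2}$ is a $\mathbb Z$-basis of $\Lambda/(F_r)$, and it remains a basis over $\mathbb Q$. Thus $B_Q$ exists, is unique and is integral: it is $\beta_Q$ written in this basis.

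Equation (1) says that
$$A=(1-t)^{n+1}P-\sum_Q\frac{B_Q}{F_r}.\tag{9}$$
Multiply by $F_d^n$ and use (7):
$$F_d^nA=(1-t)G+N+\sum_Q\frac{\beta_Q-F_d^nB_Q}{F_r}.$$
The right side lies in $\Lambda$, because $F_d\equiv1$ and $B_Q\equiv\beta_Q$ modulo $F_r$. Also $(1-t^\ell)^{n+1}A\in\Lambda$, by (5) and (9).

Since $\gcd(d,\ell)=1$ and $F_d(1)\ne0$, the polynomials $F_d$ and $1-t^\ell$ are coprime in $\mathbb Q[t]$. Therefore $A\in\mathbb Q[t,t^{-1}]$. Expanding (9) at $t=0$ shows that its coefficients are integers.

### Step 4. Symmetry

*The function $(1-t)^{n+1}P$ is palindromic of degree $c$.*

Substituting (6) in (5) gives an identity of formal series
$$(1-t^\ell)^{n+1}\sum_{m\ge0}p_mt^m=(-1)^{n+1}(1-t^\ell)^{n+1}\sum_{m\ge0}p_mt^{k-m}.$$
Both sides are the same polynomial. So $P(t)=(-1)^{n+1}t^kP(1/t)$ as rational functions, which is the claim.

*At each $Q\in\mathcal B$ we have $k+\sum a_i\equiv0\pmod r$.*

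Put $a=\sum a_i$. By (3) and (4), the isomorphism $\mathcal O(k)\cong\omega_X$ gives an $S_0$-linear isomorphism $\varphi\colon S_k\to S_{-a}$. For $u,v\in S_k$ and a monomial $w\in S_{-k}$, linearity gives $wu\,\varphi(v)=\varphi(wuv)=wv\,\varphi(u)$. Hence $u\varphi(v)=v\varphi(u)$.

As $a_1$ and $a_2$ are prime to $r$, we may take $u$ to be a power of $z_1$ and $v$ a power of $z_2$. Then $u$ divides $\varphi(u)$, so $\varphi$ is multiplication by the element $g=\varphi(u)/u$ of $S_{-a-k}$. The same argument applies to $\varphi^{-1}$, so $g$ is a unit. A unit has a nonzero constant term, so its weight $-a-k$ is zero modulo $r$.

*Each $B_Q$ is palindromic of degree $k+n+r=c+r-1$.*

Put $E=\prod F_{a_i}$ and $B^*=t^{k+n+r}B_Q(1/t)$. Modulo $F_r$ we have $t^r\equiv1$, so
$$E(1/t)=t^{n-a}E(t)\equiv t^{k+n+r}E(t).$$
The substitution $t\mapsto1/t$ preserves the ideal $(F_r)\subset\Lambda$. Applying it to $B_QE\equiv1$ gives $B^*E\equiv1$. Thus $F_r$ divides $B_Q-B^*$. This difference also vanishes at $t=1$, so it is divisible by $1-t^r$.

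The exponents of $B^*$ lie in $[\lceil c/2\rceil,\ \lceil c/2\rceil+r-2]$, and $\lceil c/2\rceil$ is $\gamma-1$ or $\gamma$. So the exponents of $B_Q-B^*$ lie in $[\gamma-1,\gamma+r-2]$. This interval is too short to support a nonzero multiple of $1-t^r$. Hence $B_Q=B^*$.

It follows that the exponents of $B_Q$ lie in
$$\bigl[\gamma,\ \lceil\tfrac c2\rceil+r-2\bigr]=\bigl[\lceil\tfrac{c-1}2\rceil+1,\ \lfloor\tfrac{c-1}2\rfloor+r-1\bigr].$$
This proves (ii).

### Step 5. The initial part

The polynomial $F_r$ is palindromic of degree $r-1$. By Step 4, every term on the right of (9) is therefore palindromic of degree $c$. So the Laurent polynomial $A$ is palindromic of degree $c$, and is determined by its coefficients in degrees at most $\lfloor c/2\rfloor$.

The expansion of $B_Q/F_r$ at $t=0$ has no terms in those degrees. Hence $A$ agrees there with the power series $(1-t)^{n+1}P=1+\cdots$.

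If $c<0$, these coefficients all vanish, so $A=0$.

If $c\ge0$, then $A$ has no negative exponents and has constant term $1$. By palindromy it is a polynomial of degree $c$. Agreement of $A$ with $(1-t)^{n+1}P$ through degree $\lfloor c/2\rfloor$ is equivalent to agreement of $A/(1-t)^{n+1}$ with $P$ through that degree, and we have just seen that this determines $A$. This proves (i) and completes the proof. ∎

## 4. An example and two remarks

**Example.** Take $X=\mathbb P(1,2,3)$ with coordinates $u,v,w$. Its orbifold points have types $\frac12(1,1)$ and $\frac13(1,2)$. With $d=7$, take
$$f_1=u(v^3+w^2),\qquad f_2=u^7+v^2w .$$
These generate $(u,w)$ at the first point and $(u,v^2)$ at the second. They have seven further common zeros, all simple. So (7) reads
$$(1-t^7)^2P(t)=G(t)+\frac7{1-t}+\frac1{1-t^2}+\frac{1+t^2}{1-t^3}.$$
Here $k=-6$, $c=-3$ and $\gamma=-1$. We have $1\equiv-t^{-1}$ modulo $F_2$ and $1+t^2\equiv t^{-1}+1$ modulo $F_3$. The Theorem becomes the identity
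$$\frac1{(1-t)(1-t^2)(1-t^3)}=\frac{-t^{-1}}{(1-t)^2(1-t^2)}+\frac{t^{-1}+1}{(1-t)^2(1-t^3)}.$$

**Remark 1.** Steps 1–3 use neither the Gorenstein condition nor the value of $\gamma$. So (1) holds with $A,B_Q\in\mathbb Z[t,t^{-1}]$ for every quasismooth $(X,D)$ with isolated orbifold points and every integer $\gamma$. These steps thus compute the whole periodic part of the Hilbert function, which is what the earlier proofs take from orbifold Riemann–Roch.

**Remark 2.** The proof works over any algebraically closed field, even when the characteristic divides $r$, since it uses the $\mathbb Z/r$-grading of $S$ and never takes traces. Only (4) needs a different justification. The ring $S_0$ is a completed normal semigroup ring, and its canonical module is the ideal of interior monomials [BH, Theorem 6.3.5]. That ideal is $z_1\cdots z_n\,S_{-(a_1+\dots+a_n)}$, as required.
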